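\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\allowdisplaybreaks[1]

\title[Cornered Einstein metrics]{Cornered asymptotically hyperbolic Einstein metrics with prescribed conformal infinity}
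\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C18, 58J32, 35J57}
\keywords{Poincar\'e--Einstein metrics, manifolds with corners, umbilic boundary, Loewner--Nirenberg metric, AdS/BCFT}

\begin{document}

\begin{abstract}
We show that every compact conformal manifold with boundary is the conformal infinity of an Einstein metric whose finite boundary is umbilic and meets infinity at any prescribed small angle. For conformal classes near that of the ball, any angle may be prescribed. This gives a Graham--Lee theorem for the boundary value problem of the AdS/BCFT correspondence.
\end{abstract}
\maketitle

\section*{Introduction}

By uniformization, the interior of a compact Riemann surface $M$ with nonempty boundary carries a complete hyperbolic metric $h$. This has a three-dimensional consequence. For each $\theta_0\in(0,\pi)$, the metric
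\begin{equation}\label{model}
 g_0:=\frac{d\theta^2+h}{\sin^2\theta},\qquad 0<\theta\leq\theta_0,
\end{equation}
is hyperbolic. The face $\{\theta=0\}$ lies at infinity and carries the given conformal structure, the face $Q=\{\theta=\theta_0\}$ is umbilic, and the two faces meet along $\partial M$ at the angle $\theta_0$.

When $M$ has dimension $n\geq3$, one asks for an Einstein metric in place of a hyperbolic one. For closed $M$, Fefferman and Graham~\cite{FG12} constructed formal Einstein metrics with any conformal infinity. Graham and Lee~\cite{GL91} proved that actual Einstein metrics exist on the ball for all conformal classes near that of the round sphere, and Lee~\cite{Lee06} extended this to other nondegenerate backgrounds.

Suppose now that $(M^n,\tau)$ is a compact, connected, smooth Riemannian manifold with boundary $\Sigma\neq\emptyset$. A filling $X^{n+1}$ must then have a second face $Q$, which meets $M$ along the corner $\Sigma$. Let $\nu$ be the inward unit normal to $Q$ and $A=\nabla\nu$ the shape operator. The boundary value problem of interest is
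\begin{equation}\label{bvp}
 \begin{cases}
  \ric(g)=-ng, & \text{in $X\setminus M$},\\
  A=\cos(\theta_0)\Id, & \text{on $Q\setminus\Sigma$},\\
  \varphi^2g|_{TM}\text{ is conformal to }\tau, & \text{on $M$},
 \end{cases}
\end{equation}
where $\varphi$ is a defining function for $M$. Takayanagi~\cite{Tak11} proposed~\eqref{bvp} as the gravitational dual of a conformal field theory on a manifold with boundary. There $Q$ is called an end-of-the-world brane, and its tension is $-(n-1)\cos\theta_0$.

It has not been clear whether~\eqref{bvp} can be solved for general data. Nozaki, Takayanagi, and Ugajin~\cite{NTU12} observed that a domain in $\mathbb{R}^3$ has no solution inside hyperbolic space unless its boundary is round or planar, and they corrected the metric to first order at the corner. Miao, Chu, and Guo~\cite{MCG17} regarded the condition on $Q$ as overdetermined and proposed keeping only its trace. Miao and Chu~\cite{MC18} later solved the full condition to second order in the curvature of $\Sigma$. The most general result is due to McKeown~\cite{McK19}. For arbitrary $\tau$ and $\theta_0$, he constructed formal solutions at the corner to order at least $n$, and he showed that for generic $\Sigma$ no solution has a smooth compactification. To our knowledge, exact solutions have been available only for special data: conformally Einstein or highly symmetric $\tau$, or, when $\theta_0=\frac\pi2$, halves of complete Einstein metrics with a reflection symmetry.

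We prove that exact solutions exist for every $\tau$. Take $X$ to be $[0,\theta_0]\times M$ with each segment $[0,\theta_0]\times\{p\}$, $p\in\Sigma$, collapsed to a point. Let $\rho$ be a defining function for $\Sigma$ which equals the $\tau$-distance near $\Sigma$. We regard $(\rho,\theta)$ as polar coordinates about the corner, so that $\varphi=\rho\sin\theta$ is a defining function for $M$. A \emph{cornered Einstein filling of $[\tau]$ with angle $\theta_0$} is a solution $g$ of~\eqref{bvp}, smooth on $X\setminus M$, such that $\varphi^2g$ extends to a metric which is Lipschitz on $X$ and $C^2$ on $X\setminus\Sigma$. Let $h$ be the Loewner--Nirenberg metric of $\tau$, that is, the complete conformal metric of scalar curvature $-n(n-1)$ on the interior of $M$, and define $g_0$ by~\eqref{model}.

\begin{Theorem}\label{thmA}
Let $(M^n,\tau)$, $n\geq3$, be a compact connected Riemannian manifold with nonempty boundary. There are constants $\theta_*,C>0$ such that, for every $\theta_0\in(0,\theta_*)$, the class $[\tau]$ has a cornered Einstein filling $g$ with angle $\theta_0$, and
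\[
 \lvert g-g_0\rvert_{g_0}\leq C\rho\sin^2\theta .
\]
In particular, $\sin^2(\theta_0)\,g|_{TQ}\to h$ uniformly as $\theta_0\to0$.
\end{Theorem}

No assumption is made on the topology or the curvature of $M$, or on the shape of $\Sigma$. For example, $M$ may be any smooth bounded domain in $\mathbb{R}^n$. Our second result treats large angles, and is the analogue of the theorems of Graham and Lee.

\begin{Theorem}\label{thmB}
Let $(M^n,\tau_0)$ be as in Theorem~\ref{thmA}, and suppose that its Loewner--Nirenberg metric $h_0$ is Einstein. There is a finite set $\cE\subset(0,\pi)$ with the following property. If $\theta_0\in(0,\pi)\setminus\cE$, then $[\tau]$ has a cornered Einstein filling with angle $\theta_0$ for every smooth metric $\tau$ sufficiently close to $\tau_0$ in $C^7(M)$.

The set $\cE$ is empty if $h_0$ has nonpositive sectional curvature. In particular, it is empty if $(M,\tau_0)$ is the Euclidean ball.
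\end{Theorem}

The proof of Theorem~\ref{thmA} also applies when there is no corner. Gursky and Sz\'ekelyhidi~\cite{GS20} showed that every closed conformal manifold is the conformal infinity of an Einstein metric on a collar, with no geometric condition at the inner boundary. We determine when the condition in~\eqref{bvp} can be imposed there.

\begin{Theorem}\label{thmC}
Let $(M^n,[\tau])$, $n\geq3$, be closed and connected. The following are equivalent.
\begin{enumerate}
 \item[(i)] The Yamabe constant of $[\tau]$ is negative.
 \item[(ii)] For all small $\theta_0>0$, Problem~\eqref{bvp} has a $C^2$ conformally compact solution on $X=[0,\theta_0]\times M$.
 \item[(iii)] For some $\theta_0\in(0,\pi)$, Problem~\eqref{bvp} has a $C^2$ conformally compact solution on some compact connected $X$ with $\partial X=M\sqcup Q$ and $Q\neq\emptyset$.
\end{enumerate}
\end{Theorem}

That (iii) implies (i) is essentially the obstruction of Witten and Yau~\cite{WY99} and Cai and Galloway~\cite{CG99}. The new statement is its converse.

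Our approach has parallels with the work of Case, Lin, McKeown, Ndiaye, and Yang~\cite{CLMNY} on a fourth-order scalar problem on the half-ball. Their geometric boundary condition does not by itself give a well-posed problem. They supplement it with a second boundary operator, such that both operators annihilate functions which are even across a flat face. A conformal map turns the curved face into such a mirror. They then solve on the double, one piece of data at a time, and give up smoothness at the corner. We use their reflection argument in Proposition~\ref{modelprop}. For every $\theta_0$, the conformal metric $\sin^2(\theta)g_0$ is a product, so $Q$ is a mirror for it. To leading order, the umbilic condition says that the tangential part of $g-g_0$ is even. We supplement it by asking, again to leading order, that the mixed part be odd and the normal part even. The model problems are then solved by reflection, and the corner is seen only through a weight.

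Three further difficulties arise for the Einstein equation.

First, a gauge must be fixed. One usually requires the gauge one-form to vanish on the boundary~\cite{And08,GS20}, but the parity conditions leave room to do this only for its normal component. The Codazzi equation supplies the missing conditions as a compatibility constraint.

Second, the linearized equation is a coupled system, and $Q$ is convex or concave according to the angle. We modify the DeTurck gauge~\cite{DeT81} by terms of order zero, chosen so that the system becomes triangular and the equation for the gauge one-form becomes diagonal. Modifications of this kind are known in relativity as constraint damping~\cite{GCHM05,HV20}.

Third, the inverse of the linearization grows like $\theta_0^{-2}$ as $\theta_0\to0$, while the error of $g_0$ is of order $\theta_0^2$. A similar loss occurs in the thin collars of~\cite{GS20}. Here it is caused by one scalar mode, the displacement of $Q$. This mode is familiar in the physics of branes~\cite{GT00,AAG26}, where formal expansions in a related regime were made by Kanno and Soda~\cite{KS02}. We isolate it in an exact scalar equation whose quadratic terms are better than they first appear.

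We do not prove existence when the angle is large and $\tau$ is arbitrary. Nor do we address uniqueness up to isometry, or a full asymptotic expansion at the corner.

Section~\ref{setsec} introduces the gauge-fixed system and computes its linearization. Section~\ref{ansec} contains the linear estimates. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{conssec}, and Theorem~\ref{thmC} in Section~\ref{closedsec}.

\section{Setup}\label{setsec}

We begin with the background metric. There is a unique complete metric $h=u^{-2}\tau$ of scalar curvature $-n(n-1)$ on the interior $\mathring M$. The function $u/\rho$ is polyhomogeneous, belongs to $C^{n-1,\beta}(M)$ for all $\beta<1$, and equals $1$ on $\Sigma$; see~\cite{LN74,AM88,Maz91,ACF92}. In particular, $h$ has bounded geometry. We write $D$, $\Delta$, $\diver$, and $\tr$ for its connection, nonpositive Laplacian, divergence, and trace. We set
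\[
 B:=\ric_h+(n-1)h,\qquad L:=\Delta_L+2(n-1),
\]
where $\Delta_L$ is the Lichnerowicz Laplacian of $h$, with leading part $D^*D$. Since the scalar curvature is $-n(n-1)$,
\begin{equation}\label{TT}
 \tr B=0,\qquad \diver B=0 .
\end{equation}
The tensor $B$ is the trace-free part of $\ric_\tau+(n-2)u^{-1}\nabla^2_\tau u$, so $\lvert D^jB\rvert_h\leq C_j\rho$ for all $j$.

Near $\Sigma$ we have $\Delta\rho=-(n-2+o(1))\rho<0$. After composing $\rho$ with a smooth concave function which is the identity near zero and then quickly becomes constant, we may assume that
\[
 0<\rho\leq1,\qquad \Delta\rho\leq0,\qquad \lvert D^j\rho\rvert_h\leq C_j\rho\qquad\text{on $\mathring M$}.
\]

Introduce a coordinate $t$ and functions $s,w$ by
\[
 s:=\sech t=\sin\theta,\qquad w:=\tanh t=\cos\theta .
\]
A prime denotes $\partial_t$, so that $s'=-ws$ and $w'=s^2$. Let $t_0$ correspond to $\theta_0$, and put
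\[
 \eps:=\sin\theta_0,\qquad \kappa:=\cos\theta_0,\qquad r:=t-t_0 .
\]
Then $X\setminus M=[t_0,\infty)\times\mathring M$ and $g_0=dt^2+s^{-2}h$. From now on, ``on $Q$'' means on $\{t=t_0\}$, and $d$ applied to an unknown function is the differential along $M$.

Our unknown is a triple $k=(a,b,c)$ consisting of a function, a one-form, and a symmetric two-tensor on $\mathring M$, each depending on $t$. It determines the metric
\[
 g=N^2dt^2+s^{-2}(h+c)_{ij}(dx^i+sb^idt)(dx^j+sb^jdt),\qquad N:=\sqrt{1+a},
\]
where the index of $b$ is raised with $h$. To first order, $g-g_0$ is
\begin{equation}\label{triple}
 a\,dt^2+s^{-1}(dt\otimes b+b\otimes dt)+s^{-2}c,
\end{equation}
and we use~\eqref{triple} to write any symmetric two-tensor as a triple. The level sets of $t$ have metric $\gamma=s^{-2}(h+c)$, unit normal $\nu=N^{-1}(\partial_t-sb)$, and shape operator
\begin{equation}\label{shape}
 A=N^{-1}\Bigl(w\Id+\tfrac12(h+c)^{-1}\bigl(c'-s\cL_b(h+c)\bigr)\Bigr),
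\end{equation}
where $\cL$ is the Lie derivative. Let $H$ be the trace of $A$ and $\mathring A$ its trace-free part. The Riccati, Codazzi, and Gauss equations express $E:=\ric(g)+ng$ as
\begin{align}
 E(\nu,\nu)&=n-\nu H-\tfrac1nH^2-\lvert\mathring A\rvert^2-N^{-1}\Delta_\gamma N,\label{riccati}\\
 E(\nu,\cdot)|_{TM}&=\diver_\gamma A-dH,\label{codazzi}\\
 E|_{TM}&=\ric_\gamma-N^{-1}\nabla^2_\gamma N+\gamma\circ\bigl(n\Id-N^{-1}(\partial_t-s\cL_b)A-HA\bigr).\label{gauss}
\end{align}
In particular, $E(g_0)=B$.

We now fix the gauge. Let $\beta_g=-\diver_g+\frac12\nabla\tr_g$ denote the Bianchi operator of a metric $g$, and set
\[
 Z:=\tfrac12(a'+nwa).
\]
Define a one-form $W=W(k)$ by
\[
 W(\nu):=H-nw-Z,\qquad sW|_{TM}:=-b'-nwb+s\beta_hc+\tfrac12s\,da .
\]
For any one-form $V$, put
\begin{align*}
 \cS_gV&:=\cL_{V^\sharp}g+2w(dt\otimes V+V\otimes dt)+V(\Xi)N^2dt^2,\\
 \Xi&:=2\nabla_\nu\nu+\Bigl(\frac2n(H+nw+Z)-\frac{4w}{N}\Bigr)\nu ,
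\end{align*}
where $\sharp$ and $\nabla$ refer to $g$. Both $W$ and $\Xi$ depend on the one-jet of $k$ and vanish when $k=0$. If $V=V_0\,dt+s^{-1}V^\top$ with $V^\top$ tangential, then
\begin{equation}\label{S0}
 \cS_{g_0}V=\bigl(2(\partial_t+2w)V_0,\ (\partial_t+w)V^\top+s\,dV_0,\ s\cL_{V^\top}h+2wV_0h\bigr).
\end{equation}
Let $\Phi:=2E+\cS_gW$, and define $F(k)=(F_1,F_2,F_3,F_4)$ by
\begin{gather*}
 F_1:=\Phi(\nu,\nu),\qquad F_2:=s\,\Phi(\nu,\cdot)|_{TM},\qquad F_3:=s^2\Phi|_{TM},\\
 F_4:=\bigl(c'-2\kappa(N-1)(h+c)\bigr)\big|_Q .
\end{gather*}
The system we will solve is
\begin{equation}\label{system}
 F(k)=0,\qquad b|_Q=0,\qquad Z|_Q=0 .
\end{equation}
The last two equations are the parity conditions described in the introduction. By~\eqref{shape}, the conditions $b|_Q=0$ and $F_4=0$ imply that $A=\kappa\Id$ on $Q$.

The vector field $\Xi$ is chosen so that $\frac12F_1$ is the right-hand side of~\eqref{riccati} with $H$ replaced by $nw+Z$. Indeed,
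\[
 \tfrac12(\cS_gW)(\nu,\nu)=\nu\bigl(W(\nu)\bigr)+\tfrac1n(H+nw+Z)W(\nu).
\]
We therefore have the exact formula
\begin{equation}\label{F1}
 F_1=2ns^2(1-N^{-1})-2\nu Z-4wZ-\tfrac2nZ^2-2s^2N^{-1}\Delta_{h+c}N-2\lvert\mathring A\rvert^2 .
\end{equation}

All of our linear operators are built from the family
\[
 P_m:=-\partial_t^2-mw\,\partial_t+s^2D^*D .
\]
Specifically, let
\begin{align*}
 \cA&:=-(\partial_t+2w)(\partial_t+nw)+s^2(n-\Delta)=s^2(P_{n-2}+2s^2)s^{-2},\\
 \cB&:=-(\partial_t+w)(\partial_t+nw)+s^2(D^*D-\ric_h)=s(P_{n-1}-s^2B)s^{-1},\\
 \cT&:=-\partial_t^2-nw\,\partial_t+s^2L=P_n+s^2(L-D^*D).
\end{align*}

\begin{lemma}\label{linlem}
We have $F(0)=(0,0,2s^2B,0)$, and the linearization of $F$ at $k=0$ is
\[
 \bL(a,b,c)=\bigl(\cA a,\ \ \cB b-ws\,da,\ \ \cT c-ws\cL_bh+2s^2ah,\ \ (c'-\kappa ah)|_Q\bigr).
\]
\end{lemma}

\begin{proof}
The value $F(0)$ follows from $E(g_0)=B$. The first component of $\bL$ is read off from~\eqref{F1}, and the fourth from the definition of $F_4$. Denote linearizations by a dot. By~\eqref{shape},
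\[
 2\dot A=c'-s\cL_bh-wah .
\]
Write $\dot W=W_0\,dt+s^{-1}W^\top$, so that $W_0=\tr\dot A-Z$ and $W^\top=sW|_{TM}$. Since $W(0)=0$, the gauge term contributes $\cS_{g_0}\dot W$, which is given by~\eqref{S0}.

By~\eqref{codazzi} and the identity $\diver\cL_bh=-D^*Db+d\diver b+\ric_hb$, the one-form $\dot F_2$ is the sum of
\begin{align*}
 2s(\diver\dot A-d\tr\dot A)&=s\diver c'-s\,d\tr c'+(n-1)ws\,da\\
 &\qquad+s^2(D^*Db+d\diver b-\ric_hb),\\
 (\partial_t+w)W^\top&=-(\partial_t+w)(\partial_t+nw)b-s\diver c'+\tfrac12s\,d(a'+\tr c'),\\
 s\,dW_0&=\tfrac12s\,d(\tr c'-a')-nws\,da-s^2d\diver b .
\end{align*}
This sum is $\cB b-ws\,da$.

The linearization of $2\ric_{h+c}$ is $\Delta_Lc-\cL_{\beta_hc}h$. Hence, by~\eqref{gauss}, the linearization of $2s^2E|_{TM}$ is
\[
 s^2\bigl(Lc-\cL_{\beta_hc}h-D^2a+ah\bigr)-2(\partial_t+nw)\dot A-2w(\tr\dot A)h,
\]
in which
\[
 -2(\partial_t+nw)\dot A=-c''-nwc'+s\cL_{b'+(n-1)wb}h+(s^2a+wa'+nw^2a)h .
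\]
To obtain $\dot F_3$ we add
\begin{align*}
 s\cL_{W^\top}h&=-s\cL_{b'+nwb}h+s^2\cL_{\beta_hc}h+s^2D^2a,\\
 2wW_0h&=2w(\tr\dot A)h-(wa'+nw^2a)h .
\end{align*}
The result is $\cT c-ws\cL_bh+2s^2ah$.
\end{proof}

Thus one can solve first for $a$, then for $b$, and then for $c$. Table~\ref{maintab} lists these problems together with three auxiliary ones which appear in the next section. We will invert $P_m$ on tensors of size $e^{-\delta r}$ for $0<\delta<m$. If the unknowns decay like $e^{-5r/2}$, then every row falls in this range, because $n\geq3$.

\begin{table}[ht]
\caption{The model problems}\label{maintab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|}
\hline
Unknown & Operator & Condition on $Q$ & $\delta$\\\hline
$s^{-2}a$ & $P_{n-2}+2s^2$ & Robin & $1/2$\\\hline
$s^{-1}b$ & $P_{n-1}-s^2B$ & Dirichlet & $3/2$\\\hline
$c$ & $P_n+s^2(L-D^*D)$ & Neumann & $5/2$\\\hline
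$s^{-2}Z$ & $P_n+ns^2$ & Dirichlet & $1/2$\\\hline
$s^{-2}V_0$ & $P_{n-2}+ns^2$ & Dirichlet & $1/2$\\\hline
$s^{-1}V^\top$ & $P_n+s^2(n-1-B)$ & Neumann & $3/2$\\\hline
\end{tabular}
\end{table}

\section{Analysis on the wedge}\label{ansec}

In this section we invert the operators of Table~\ref{maintab}, keeping track of the dependence on the angle.

About a point $(t_1,x_1)$ we use the coordinates $(t-t_1,x/s(t_1))$ on a ball of fixed small radius, where $x$ denotes normal coordinates of $h$ at $x_1$. Tensors on $M$ are expressed in the frame $\partial/\partial x^i$. Fix $\alpha\in(0,1)$, and let $C^{j,\alpha}$ be the uniform H\"older space defined by these charts. In other words, sizes are measured with $h$, and derivatives with $\partial_t$ and $sD$. Let $\omega$ be either $1$ or $\rho$. We define $C^{j,\alpha}_\delta$ by the norm
\[
 \lVert v\rVert_{j,\delta}:=\lVert e^{\delta r}\omega^{-1}v\rVert_{C^{j,\alpha}},
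\]
and we define $C^{j,\alpha}(Q)$ using the same charts and the same weight $\omega$. Every statement in this section holds for both choices of $\omega$.

Except in Proposition~\ref{Tprop}, constants are independent of $\theta_0$ as long as $\theta_0$ stays away from $\pi$. In this range $s/\eps$ is comparable to $e^{-r}$. Thus multiplication by $(s/\eps)^p$ is an isomorphism $C^{j,\alpha}_\delta\to C^{j,\alpha}_{\delta+p}$ with uniform bounds. The operators $P_m$ are uniformly elliptic in the charts above, with uniformly smooth coefficients, so the local Schauder estimates are also uniform.

\begin{proposition}\label{modelprop}
Let $0<\delta<m$ and $j\in\{0,1\}$. Let $U\geq0$ be a symmetric endomorphism of a tensor bundle over $\mathring M$, bounded together with its derivatives. Then the maps
\begin{align*}
 v&\mapsto\bigl((P_m+s^2U)v,\ v|_Q\bigr), & C^{j+2,\alpha}_\delta&\to C^{j,\alpha}_\delta\times C^{j+2,\alpha}(Q),\\
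 v&\mapsto\bigl((P_m+s^2U)v,\ v'|_Q\bigr), & C^{j+2,\alpha}_\delta&\to C^{j,\alpha}_\delta\times C^{j+1,\alpha}(Q)
\end{align*}
are isomorphisms with uniformly bounded inverses.
\end{proposition}

\begin{proof}
After subtracting an extension of the boundary datum, we may assume that the datum is zero. Define $\phi_\delta(t)$ by $\phi_\delta(\infty)=0$ and
\[
 -\phi_\delta'=s^m\Bigl(\eps^{-m}+\int_{t_0}^ts^{-m}e^{-\delta r}\,dt\Bigr).
\]
Since $0<\delta<m$, the function $\phi_\delta$ is uniformly comparable to $e^{-\delta r}$. Also $\phi_\delta'(t_0)=-1$ and $P_m\phi_\delta=e^{-\delta r}$. Because $\Delta\omega\leq0$, it follows that $P_m(\omega\phi_\delta)\geq\omega e^{-\delta r}$.

Suppose that $(P_m+s^2U)v=f$ with either homogeneous boundary condition, and that $\lvert f\rvert<K\omega e^{-\delta r}$. Where $v\neq0$, Kato's inequality gives $P_m\lvert v\rvert\leq\lvert f\rvert$. Hence $\lvert v\rvert-K\omega\phi_\delta$ has no positive interior maximum. It has none on $Q$ either: it is negative there in the Dirichlet case, and its $t$-derivative is $K\omega>0$ in the Neumann case.

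To construct a solution, we reflect across $Q$. On $\mathbb{R}_r\times\mathring M$, replace $s$ by $s(t_0+\lvert r\rvert)$ in
\[
 P_m+s^2U=-s^m\partial_r\,s^{-m}\partial_r+s^2(D^*D+U).
\]
This operator is symmetric and nonnegative for the measure $s^{-m}dr\,dV_h$, and it has Lipschitz coefficients in divergence form. Extend $f$ to be odd in the Dirichlet case and even in the Neumann case. Exhaust the double by smooth bounded domains symmetric in $r$, and solve on each with zero boundary values. By uniqueness, each solution has the parity of $f$. It lies in $W^{2,p}$ for all $p<\infty$, so it is $C^1$ across $Q$ and satisfies the required boundary condition there. By the previous paragraph it is bounded by $K\omega\phi_\delta$ on $\{r\geq0\}$. The Schauder estimates on $\{r\geq0\}$ now yield a limit $v$ with $\lVert v\rVert_{j+2,\delta}\leq C\lVert f\rVert_{j,\delta}$.

For uniqueness, let $f=0$. The function $-\log\rho$ is nonnegative and proper on $\mathring M$ and has bounded Laplacian. Thus $G:=-\log\rho+C\phi_{\min(\delta,2)}$ satisfies $P_mG>0$ and $G'|_Q<0$ for large $C$. If $\lvert v\rvert-\eta G$ were positive somewhere for some $\eta>0$, it would attain a positive maximum, which is impossible as above. Hence $v=0$.
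\end{proof}

We also need a simpler fact on $\mathring M$ itself. If $f$ is locally H\"older continuous and $\lvert f\rvert\leq K\omega$, then $(n-\Delta)a=f$ has a unique bounded solution, and
\begin{equation}\label{slice}
 \lvert a\rvert+\lvert da\rvert_h\leq CK\omega .
\end{equation}
This follows from the barriers $K\omega/n$ and $C-\log\rho$ and the interior gradient estimate for $h$.

We next treat the equation for $a$. Its inverse loses a factor of $\eps^{-2}$. What matters for Theorem~\ref{thmA} is that $s\,da$ loses only $\eps^{-1}$, and that $Z$ loses nothing.

\begin{proposition}\label{lapseprop}
For each $f\in C^{1,\alpha}_{5/2}$ there is a unique $a\in C^{3,\alpha}_{5/2}$ with $\cA a=f$ and $Z|_Q=0$. It satisfies
\[
 \eps^2\lVert a\rVert_{3,5/2}+\eps\lVert s\,da\rVert_{2,3/2}+\lVert Z\rVert_{2,5/2}\leq C\lVert f\rVert_{1,5/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\lVert f\rVert_{1,5/2}\leq1$. Set
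\[
 \cA_1:=-(\partial_t+(n+2)w)(\partial_t+2w)+s^2(n-\Delta)=s^2(P_n+ns^2)s^{-2}.
\]
Since $(\partial_t+(n+2)w)s^2=s^2(\partial_t+nw)$, we have
\begin{equation}\label{intertwine}
 (\partial_t+(n+2)w)\cA=\cA_1(\partial_t+nw).
\end{equation}
If $f=0$, then~\eqref{intertwine} and Proposition~\ref{modelprop} give $Z=0$. Hence $(n-\Delta)a=0$ on each slice, and $a=0$. This proves uniqueness.

For existence, we solve three problems in turn:
\begin{align*}
 \cA_1\zeta&=(\partial_t+(n+2)w)f, & \zeta|_Q&=0,\\
 \eps^2(n-\Delta)a_0&=(f+\zeta')|_Q, &&\\
 \cA a&=f, & a|_Q&=a_0 .
\end{align*}
Proposition~\ref{modelprop} gives $\lVert\zeta\rVert_{2,5/2}\leq C$. By~\eqref{slice} and the Schauder estimates, $a_0$ has norm at most $C\eps^{-2}$ in $C^{3,\alpha}(Q)$. Proposition~\ref{modelprop} then gives $\lVert a\rVert_{3,5/2}\leq C\eps^{-2}$.

We claim that $2Z=\zeta$. By~\eqref{intertwine}, $\cA_1(2Z-\zeta)=0$. On $Q$, the equation $\cA a=f$ says that
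\[
 2(\partial_t+2w)Z=\eps^2(n-\Delta)a_0-f=(\partial_t+2w)\zeta .
\]
So $s^{-2}(2Z-\zeta)$ solves the homogeneous Neumann problem for $P_n+ns^2$, and it vanishes. This gives both $Z|_Q=0$ and the estimate for $Z$.

On each slice we now have $(n-\Delta)a=s^{-2}(f+\zeta'+2w\zeta)$. By~\eqref{slice}, the one-form $q:=s\,da$ satisfies
\[
 \lvert q\rvert\leq Cs^{-1}e^{-5r/2}\omega\leq C\eps^{-1}e^{-3r/2}\omega .
\]
Applying $s\,d$ to the equation and to the boundary condition gives
\begin{gather*}
 -(\partial_t+3w)(\partial_t+(n+1)w)q+s^2(D^*D+\ric_h+n)q=s\,df,\\
 \bigl(q'+(n+1)\kappa q\bigr)\big|_Q=0 .
\end{gather*}
Since $\lVert s\,df\rVert_{0,3/2}\leq C$, the Schauder estimates yield $\lVert q\rVert_{2,3/2}\leq C\eps^{-1}$.
\end{proof}

For small angles, $\cT$ is a small perturbation of $P_n$. For large angles we reduce its analysis to that of $L$ by means of zonal functions on the sphere. We use the following special case of results of Lee~\cite[Theorem~C and Proposition~D]{Lee06}, in which the H\"older spaces are those of $h$.

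\begin{theorem}\label{leethm}
Let $(\mathring M^n,h)$ be asymptotically hyperbolic of class $C^{2,\beta}$, with $\alpha\leq\beta<1$. The essential $L^2$ spectrum of $L$ on symmetric two-tensors is contained in $[(n-1)^2/4,\infty)$. If $\mu>0$ and $0\leq\sigma\leq n-1$, then
\[
 L+\mu\colon\rho^\sigma C^{2,\alpha}(\mathring M)\to\rho^\sigma C^{0,\alpha}(\mathring M)
\]
is Fredholm, and its kernel is the $L^2$ kernel.
\end{theorem}

Regard $\theta$ as the polar angle on $S^n$. Let $0<\mu_1<\mu_2<\dotsb$ be the zonal Dirichlet eigenvalues of the cap $\{\theta<\theta_0\}$, with eigenfunctions $\chi_j(\theta)$. Let $\cE$ be the set of $\theta_0\in(0,\pi)$ for which some $-\mu_j$ is an $L^2$ eigenvalue of $L$.

\begin{proposition}\label{Tprop}
The set $\cE$ is finite, and it is empty if $h$ is Einstein with nonpositive sectional curvature. If $\theta_0\notin\cE$, then
\[
 c\mapsto(\cT c,\ c'|_Q),\qquad C^{3,\alpha}_{5/2}\to C^{1,\alpha}_{5/2}\times C^{2,\alpha}(Q),
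\]
is an isomorphism.
\end{proposition}

\begin{proof}
The operator $L$ is bounded below, so by Theorem~\ref{leethm} it has finitely many negative eigenvalues $-\mu$. For each of them, consider the zonal solution of $-\Delta_{S^n}\chi=\mu\chi$ with $\chi(0)=1$. It has finitely many zeros in $(0,\pi)$, because $\theta=\pi$ is a regular singular point with real indicial roots. These zeros make up $\cE$. If $h$ is Einstein, Koiso's Bochner formula~\cite[Section~12.H]{Bes87} gives, for compactly supported $c$,
\[
 \int\langle Lc,c\rangle\geq-\frac12\int\sum_{i\neq l}K_{il}(\lambda_i+\lambda_l)^2 .
\]
Here the $\lambda_i$ are the eigenvalues of $c$, and the $K_{il}$ are the sectional curvatures in an eigenframe. Thus $L\geq0$ and $\cE=\emptyset$ when the curvature is nonpositive.

Now fix $\theta_0\notin\cE$. For $\lambda\geq0$, let $T_\lambda c:=((\cT+\lambda s^2)c,c'|_Q)$. By Proposition~\ref{modelprop}, $T_\lambda$ is an isomorphism for large $\lambda$. It therefore suffices to show that every $T_\lambda$ is semi-Fredholm and that $T_0$ is injective, since the index is then constant and equal to zero.

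Comparing $T_\lambda$ with an invertible member of the family gives
\[
 \lVert c\rVert_{3,5/2}\leq C\bigl(\lVert T_\lambda c\rVert+\lVert s^2c\rVert_{1,5/2}\bigr).
\]
Since $s\to0$ as $t\to\infty$, interpolation improves this to
\begin{equation}\label{est1}
 \lVert c\rVert_{3,5/2}\leq C\bigl(\lVert T_\lambda c\rVert+\sup\omega^{-1}\lvert c\rvert\bigr).
\end{equation}

Next, for each $\eta>0$ there are $J$ and $C$ such that all $C^1$ functions $y$ on $[t_0,\infty)$ for which the right-hand side is finite satisfy
\begin{equation}\label{ehrling}
 \sup\lvert y\rvert\leq\eta\sup e^{5r/2}(\lvert y\rvert+\lvert y'\rvert)+C\sum_{j\leq J}\Bigl\lvert\int_{t_0}^\infty y\chi_j'\,dt\Bigr\rvert .
\end{equation}
If not, the Arzel\`a--Ascoli theorem produces a nonzero Lipschitz function $y$ with $y,y'=O(e^{-5r/2})$ and $\int y'\chi_j\,dt=-\int y\chi_j'\,dt=0$ for all $j$. Every smooth zonal function with compact support in the cap is a uniform limit of linear combinations of the $\chi_j$. Hence $y'=0$, and so $y=0$, a contradiction.

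Put $c_j:=\int_{t_0}^\infty c\,\chi_j'\,dt$. We apply~\eqref{ehrling} to the components of $\omega^{-1}c$ at each point of $\mathring M$ and insert the result in~\eqref{est1}. For small $\eta$ we obtain
\begin{equation}\label{est2}
 \lVert c\rVert_{3,5/2}\leq C\Bigl(\lVert T_\lambda c\rVert+\sum_{j\leq J}\sup\omega^{-1}\lvert c_j\rvert\Bigr).
\end{equation}

It remains to control the $c_j$. The eigenvalue equation reads $-\chi_j''+(n-2)w\chi_j'=\mu_js^2\chi_j$. Since $\chi_j$ is a smooth function of $w=\cos\theta$, the function $\psi_j:=s^{-2}\chi_j'$ is bounded, and $\psi_j'=nw\psi_j-\mu_j\chi_j$. Write $T_\lambda c=(f,e)$. Multiplying the equation by $\psi_j$ and integrating by parts twice in $t$ gives
\begin{equation}\label{modes}
 (L+\mu_j+\lambda)c_j=\int_{t_0}^\infty f\psi_j\,dt-\psi_j(t_0)e .
\end{equation}
In the H\"older spaces of $h$, the norm of $c(t)$ in $\omega C^{2,\alpha}(\mathring M)$ is $O(s^{1/2-\alpha})$, and the norm of $f(t)$ in $\omega C^{0,\alpha}(\mathring M)$ is $O(s^{5/2-\alpha})$. So the integrals converge in these spaces and define bounded maps.

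By Theorem~\ref{leethm} and~\eqref{modes}, $\sup\omega^{-1}\lvert c_j\rvert\leq C(\lVert T_\lambda c\rVert+\lVert\Pi_jc_j\rVert)$, where $\Pi_j$ is a bounded projection onto the finite-dimensional kernel of $L+\mu_j+\lambda$. Together with~\eqref{est2}, this shows that $T_\lambda$ is semi-Fredholm. When $\lambda=0$ all the $\Pi_j$ vanish, because $\theta_0\notin\cE$. Thus $T_0$ is injective.
\end{proof}

The numbers $\mu_j$ are also the eigenvalues of the Sturm--Liouville problem which governs the indicial roots at the corner in~\cite{McK19}; the corresponding eigenfunctions are $s^{n}\psi_j$.

The last linear result is the one that allows us to remove the gauge term.

\begin{lemma}\label{gaugelem}
There is $\eta_0>0$ with the following property. Suppose that $\lVert k\rVert_{C^{3,\alpha}}+\lVert s^2B\rVert_{C^{1,\alpha}}\leq\eta_0$. If $V=V_0\,dt+s^{-1}V^\top$, with $V_0,V^\top\in C^{2,\alpha}_{5/2}$, satisfies
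\[
 \beta_g\cS_gV=0,\qquad V_0|_Q=0,\qquad(\cS_gV)(\partial_t,\cdot)|_{TQ}=0,
\]
then $V=0$.
\end{lemma}

\begin{proof}
First let $k=0$, and write $V_0=s^2z$ and $V^\top=sy$. By~\eqref{S0},
\[
 \cS_{g_0}V=\bigl(2s^2z',\ sy'+s^3dz,\ s^2\cL_yh+2ws^2zh\bigr).
\]
The two components of $\beta_{g_0}$ applied to the tensor~\eqref{triple} are
\begin{gather*}
 -\tfrac12a'-nwa-s\diver b+\tfrac12(\partial_t+2w)\tr c,\\
 -b'-(n+1)wb-s\diver c+\tfrac12s\,d(a+\tr c).
\end{gather*}
On substitution, the terms in $\diver y'$ cancel from the first component, and the terms in $dz$ and $dz'$ cancel from the second. What remains is
\[
 s^2(P_{n-2}+ns^2)z\qquad\text{and}\qquad s\bigl(P_n+s^2(n-1-B)\bigr)y .
\]
When $z|_Q=0$, the other boundary condition is $y'|_Q=0$. If the term $s^2B$ is omitted, Proposition~\ref{modelprop} shows that this problem for $(V_0,V^\top)$ has a uniformly bounded inverse. Restoring $s^2B$ and replacing $g_0$ by $g$ changes the interior and boundary operators by at most $C\eta_0$ in norm. Injectivity therefore persists for small $\eta_0$.
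\end{proof}

\section{Construction}\label{conssec}

The error $F(0)$ decays only like $s^2$, which is too slow for Table~\ref{maintab}. We remove it with the explicit term
\[
 k_*:=\Bigl(0,\ 0,\ -\frac{s^2}{n-2}B\Bigr),
\]
which is the first correction in the Fefferman--Graham expansion. Since $P_n(s^2)=2(n-2)s^2+(6-2n)s^4$, Lemma~\ref{linlem} gives
\begin{equation}\label{error}
 e_*:=F(0)+\bL k_*=\frac1{n-2}\bigl(0,\ 0,\ -s^4(L+6-2n)B,\ 2\kappa\eps^2B\bigr).
\end{equation}
Let $\cX$ be the space of triples $v\in C^{3,\alpha}_{5/2}$ for which $b|_Q=0$ and $Z|_Q=0$. Let $\cY$ be the space of $f=(f_1,f_2,f_3,f_4)$ with $f_1,f_2,f_3\in C^{1,\alpha}_{5/2}$ and $f_4\in C^{2,\alpha}(Q)$. Put $\cN(k):=F(k)-F(0)-\bL k$. For $k=k_*+v$ with $v\in\cX$, the system~\eqref{system} becomes
\begin{equation}\label{fixed}
 \bL v=-e_*-\cN(k_*+v).
\end{equation}
In our charts, $F$ is a uniformly smooth function of the two-jet of $k$, and $F_4$ involves only the one-jet. Since $\frac32+\frac32\geq\frac52$, it follows that for small $k,\tilde k$,
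\begin{equation}\label{quad}
 \lVert\cN(k)-\cN(\tilde k)\rVert_{\cY}\leq C\bigl(\lVert k\rVert_{3,3/2}+\lVert\tilde k\rVert_{3,3/2}\bigr)\lVert k-\tilde k\rVert_{3,3/2}.
\end{equation}
Even when $\omega=\rho$, the smallness of $k,\tilde k$ and the first factor on the right may be measured with $\omega=1$.

\begin{lemma}\label{filllem}
Take $\omega=\rho$. Suppose that $v\in\cX$ solves~\eqref{fixed} and that $k=k_*+v$ satisfies $\lVert k\rVert_{C^{3,\alpha}}+\lVert s^2B\rVert_{C^{1,\alpha}}\leq\eta_0$. If $\eta_0$ is small enough, then $g$ is a cornered Einstein filling of $[\tau]$ with angle $\theta_0$.
\end{lemma}

\begin{proof}
At $k=0$, the principal part of~\eqref{system} is a diagonal Laplacian with Dirichlet and Neumann conditions. Ellipticity and the Lopatinskii--Shapiro condition are open, so $k$ is smooth up to $\{t=t_0\}$ by elliptic regularity.

We apply Lemma~\ref{gaugelem} to $V=W(k)$. By~\eqref{TT}, the linearization of $W$ annihilates $k_*$. The remaining terms are linear in $v$ or at least quadratic in $k$, so the components of $W$ lie in $C^{2,\alpha}_{5/2}$. Since $\cS_gW=-2E$, the Bianchi identity gives $\beta_g\cS_gW=0$. On $Q$ we have $\partial_t=N\nu$, $A=\kappa\Id$, and $Z=0$. Hence $W(\partial_t)=0$ there. Moreover, the Codazzi equation~\eqref{codazzi} gives $E(\nu,\cdot)|_{TQ}=0$, which is the remaining boundary condition. We conclude that $W=0$, and therefore $E=0$.

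It remains to examine the compactification
\[
 \varphi^2g=(\rho^2d\theta^2+\tau)+(\rho^2u^{-2}-1)\tau+\varphi^2(g-g_0).
\]
Away from $\Sigma$, the term $k_*$ is smooth up to $\theta=0$, and the coordinate derivatives of $v$ of order $j\leq3$ are $O(\theta^{5/2-j})$. So $\varphi^2g$ is $C^2$ there, and it restricts to $\rho^2u^{-2}\tau$ on $TM$.

Near $\Sigma$, use the coordinates $(\rho\cos\theta,\rho\sin\theta,p)$ with $p\in\Sigma$, and write $\tau=d\rho^2+\tau_\rho$. The first term is the sum of the flat metric of a sector and $\tau_\rho$, which is Lipschitz. In the second term, $\rho^2u^{-2}-1$ is $O(\rho)$ with bounded gradient, while the components of $\tau$ are bounded with gradient $O(\rho^{-1})$. The components of the third term are $O(\rho s^2)$, with gradient $O(\varphi^{-1}\rho s^2)=O(1)$. As the sector is convex, $\varphi^2g$ is Lipschitz. The last two terms vanish at $\Sigma$, so the faces meet at the angle $\theta_0$.
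\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $\omega=\rho$ and $\theta_0$ small, so that $s\leq\eps$ everywhere. The terms $s^2B$ and $s^2(L-D^*D)$ in Table~\ref{maintab} then have operator norm $O(\eps^2)$. By Proposition~\ref{modelprop}, the Dirichlet problem for $\cB$ and the Neumann problem for $\cT$ have uniformly bounded inverses when $b$ and $c$ are measured with either of the weights $\frac52$ and $\frac32$. With Proposition~\ref{lapseprop} and Lemma~\ref{linlem}, this shows that $\bL\colon\cX\to\cY$ is invertible.

The estimate~\eqref{quad} alone is not enough to solve~\eqref{fixed}, so we introduce the seminorms
\begin{align*}
 [k]_1&:=\lVert Z\rVert_{2,3/2}+\lVert s\,da\rVert_{2,3/2}+\eps^2\lVert a\rVert_{3,3/2},\\
 [k]_2&:=\lVert b\rVert_{3,3/2}+\lVert\mathring c\rVert_{3,3/2},
\end{align*}
where $\mathring c$ is the trace-free part of $c$ with respect to $h$. Let $v=\bL^{-1}f$, and write $\hat f=(f_2,f_3,f_4)$. The function $a$ enters the equation for $b$ only through $s\,da$. It enters the equation and the boundary condition for $c$ only through multiples of $h$, and $\cT$ preserves the splitting into pure-trace and trace-free tensors. Therefore Proposition~\ref{lapseprop} gives
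\begin{equation}\label{three}
 \begin{aligned}
 \lVert v\rVert_{3,5/2}&\leq C\bigl(\eps^{-2}\lVert f_1\rVert+\lVert\hat f\rVert\bigr),\\
 [v]_1&\leq C\eps^{-1}\lVert f_1\rVert,\\
 [v]_2&\leq C\bigl(\eps^{-1}\lVert f_1\rVert+\lVert\hat f\rVert\bigr).
 \end{aligned}
\end{equation}

We next use the structure of the first equation. Every term of~\eqref{F1} except the last contains a factor from the list
\[
 I(k):=(s^2a,\ Z,\ Z',\ s\,dZ,\ s\,da,\ s^2D^2a).
\]
The map $I$ is linear, and $\lVert I(k)\rVert_{1,3/2}\leq C[k]_1$. Thus
\begin{equation}\label{N1}
 \cN_1(k)=\Theta(k)\cdot I(k)-2\tr\bigl(\mathring A^2\bigr),
\end{equation}
where $\Theta$ is a uniformly smooth function of the one-jet of $k$ with $\Theta(0)=0$. By~\eqref{shape}, the endomorphism $\mathring A$ is the trace-free part of $\frac12(\mathring c'-s\cL_bh)$, plus terms at least quadratic in the one-jet of $k$. Its linear part is therefore controlled by $[k]_2$.

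Give $\cY$ the norm
\[
 \lvert f\rvert_\eps:=\eps^{-3/2}\lVert f_1\rVert+\lVert\hat f\rVert .
\]
By~\eqref{error}, $\lvert e_*\rvert_\eps\leq C_0\eps^2$ for some $C_0>0$. We claim that for small $\eps$ the map
\[
 f\mapsto-e_*-\cN(k_*+\bL^{-1}f)
\]
is a contraction of the ball $\{\lvert f\rvert_\eps\leq2C_0\eps^2\}$. Let $f,\tilde f$ lie in this ball, let $k,\tilde k$ be the corresponding triples, and set $\ell:=\lvert f-\tilde f\rvert_\eps$. We have $[k_*]_1=0$ and $\lVert k_*\rVert_{3,3/2}\leq C\eps^2$. Hence~\eqref{three} yields
\begin{align*}
 \lVert k\rVert_{3,3/2}&\leq C\eps^{3/2}, & \lVert k-\tilde k\rVert_{3,3/2}&\leq C\eps^{-1/2}\ell,\\
 [k]_1&\leq C\eps^{5/2}, & [k-\tilde k]_1&\leq C\eps^{1/2}\ell,\\
 \lVert\mathring A(k)\rVert_{1,3/2}&\leq C\eps^2, & \lVert\mathring A(k)-\mathring A(\tilde k)\rVert_{1,3/2}&\leq C\ell .
\end{align*}
In the last line, the quadratic part of $\mathring A$ contributes only $C\eps^3$ and $C\eps\ell$, respectively. From~\eqref{N1} and~\eqref{quad} we deduce that
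\begin{align*}
 \lVert\cN_1(k)\rVert&\leq C\eps^4, & \lVert\cN_1(k)-\cN_1(\tilde k)\rVert&\leq C\eps^2\ell,\\
 \lVert\cN(k)\rVert_{\cY}&\leq C\eps^3, & \lVert\cN(k)-\cN(\tilde k)\rVert_{\cY}&\leq C\eps\ell .
\end{align*}
Consequently $\lvert\cN(k)\rvert_\eps\leq C\eps^{5/2}$ and $\lvert\cN(k)-\cN(\tilde k)\rvert_\eps\leq C\eps^{1/2}\ell$. This proves the claim.

Let $f$ be the fixed point. Then $v=\bL^{-1}f$ solves~\eqref{fixed}. Since $f_1=-\cN_1(k)$ has norm at most $C\eps^4$, the first line of~\eqref{three} gives $\lVert v\rVert_{3,5/2}\leq C\eps^2$. It follows that $\lvert k\rvert\leq C\rho s^2$ and that Lemma~\ref{filllem} applies for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\cE$ be the set associated with $h_0$ in Proposition~\ref{Tprop}, and fix $\theta_0\notin\cE$. We define all norms using $h_0$ and the defining function $\rho$ of $\tau_0$. For the background $h_0$ we have $B=0$. Propositions~\ref{lapseprop}, \ref{modelprop}, and~\ref{Tprop} then solve for $a$, $b$, and $c$ in turn. Thus $\bL\colon\cX\to\cY$ is an isomorphism for both choices of $\omega$.

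We next check that $h\to h_0$ in the uniform $C^6$ norm of $h_0$ as $\tau\to\tau_0$ in $C^7(M)$. Write $h_0=u_0^{-2}\tau_0$ and $\tilde h:=u_0^{-2}\tau$. Then $\tilde h\to h_0$ in the uniform $C^7$ norm, so $R_{\tilde h}\to-n(n-1)$ in $C^5$. We have $h=\Omega^{4/(n-2)}\tilde h$ with $\log\Omega$ bounded. The Omori--Yau maximum principle, applied to the Yamabe equation, gives
\[
 \inf(-R_{\tilde h})\leq n(n-1)\Omega^{4/(n-2)}\leq\sup(-R_{\tilde h}).
\]
So $\Omega\to1$ uniformly, and then in $C^6$ by interior elliptic estimates.

The space $\cX$ does not depend on $h$, and the operators $\bL$ built from $h$ converge in norm to the one built from $h_0$. For $\tau$ near $\tau_0$ they therefore have uniformly bounded inverses for both choices of $\omega$. The two inverses agree on the smaller space, by uniqueness. For the same reason, the constant $\eta_0$ and the constant in~\eqref{quad} may be taken independent of $\tau$. Furthermore $B\to0$ in $C^4$. Thus $\lVert e_*\rVert_{\cY}$ and $\lVert k_*\rVert_{3,3/2}$ tend to zero when $\omega=1$. They are finite when $\omega=\rho$, because $\lvert D^jB\rvert\leq C_j\rho$.

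Set $v_0=0$ and $v_{i+1}=-\bL^{-1}(e_*+\cN(k_*+v_i))$. By~\eqref{quad} with $\omega=1$, the iterates stay in an arbitrarily small ball once $\tau$ is close enough to $\tau_0$. The first factor in~\eqref{quad} is then small, so the differences $v_{i+1}-v_i$ decrease geometrically in the norm with $\omega=\rho$ as well. The limit solves~\eqref{fixed}. Since the defining functions of $\tau$ and $\tau_0$ are comparable, it satisfies the hypotheses of Lemma~\ref{filllem}.
\end{proof}

\begin{remark}
Lemma~\ref{linlem} holds for any metric $h$ on $\mathring M$. The Loewner--Nirenberg equation is needed because of~\eqref{TT}. It makes the normal component of $W$ decay faster than $s^2$, which is the threshold in the fifth row of Table~\ref{maintab}. It is also forced by the geometry. By the Gauss equation, $\sin^2(\theta_0)\,g|_{TQ}$ has scalar curvature $-n(n-1)$ for every solution of~\eqref{bvp}.
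\end{remark}

\section{Closed conformal infinities}\label{closedsec}

In this section $M$ is closed. A solution of~\eqref{bvp} is \emph{$C^2$ conformally compact} if, for a smooth defining function $\varphi$ of $M$, the metric $\bar g=\varphi^2g$ extends to a $C^2$ metric on $X$ which induces a smooth representative of $[\tau]$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Assume (i). Then $[\tau]$ contains a smooth metric $h$ of scalar curvature $-n(n-1)$. Take $\rho\equiv1$. The properties of $h$, $B$, and $\rho$ used in the proof of Theorem~\ref{thmA} all hold, and there is no corner to consider in Lemma~\ref{filllem}. That proof gives (ii). Clearly (ii) implies (iii).

For the last implication we adapt the comparison argument of~\cite{WY99,CG99}. Assume (iii), and suppose that the Yamabe constant is nonnegative. Choose $\varphi$ so that $\bar g|_{TM}$ has scalar curvature $\bar R\geq0$. The Einstein equation forces $\lvert d\varphi\rvert_{\bar g}=1+O(\varphi)$. Let $H$ be the mean curvature of $M_\eta:=\{\varphi=\eta\}$ with respect to the normal pointing toward $M$. Then $H\to n$ as $\eta\to0$. The scalar curvature of $M_\eta$ is $\eta^2(\bar R+o(1))$, and by the Gauss equation it is at most $\frac{n-1}n(H^2-n^2)$. Hence
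\begin{equation}\label{lower}
 H\geq n-o(\eta^2)\qquad\text{uniformly on $M_\eta$}.
\end{equation}

A shortest curve from $Q$ to $M_\eta$ is a geodesic orthogonal to both, of length $\ell\leq\lvert\log\eta\rvert+C$. Parametrize it by arclength $r$, and let $\tanh t_0=\cos\theta_0$. Let $e_1,\dots,e_n$ be parallel orthonormal normal fields along it. We sum the second variations of length in the directions $\cosh(t_0+r)e_i$. Since $\ric(g)=-ng$ and $Q$ has mean curvature $n\tanh t_0$, the terms at $Q$ cancel, and we obtain
\[
 0\leq\cosh^2(t_0+\ell)\bigl(n\tanh(t_0+\ell)-H\bigr)
\]
with $H$ evaluated at the endpoint. Thus $H\leq n-C^{-1}\eta^2$ at that point, which contradicts~\eqref{lower}.
\end{proof}

\end{document}
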